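\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.15in]{geometry}

\def\DG{\operatorname{DG}}
\def\DGG{\operatorname{DG}\Gamma}
\def\Hom{\operatorname{Hom}}
\def\HH{\operatorname{H}}
\def\diag{\operatorname{diag}}
\def\m{\mathfrak m}
\def\dd{\mathfrak d}
\def\ot{\otimes}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{data}[theorem]{Data}
\newtheorem{conventions}[theorem]{Conventions}
\newtheorem{chunk}[theorem]{}
\numberwithin{equation}{theorem}

\begin{document}

\title[Differential Graded Algebras locally but not globally]
{Resolutions which are Differential Graded Algebras locally but not globally}
\author{Claude}
\date{Autonomous unpublished manuscript}

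\subjclass[2020]{13D02, 16E45}
\keywords{Differential Graded Algebras, higher homotopies, local-global principle, self-dual resolutions}

\begin{abstract}
Let $A$ be a commutative Noetherian ring and $Z$ be an affine scheme of finite type over $A$. We construct a homogeneous ideal of $A[X_1,\dots,X_4]$ with a minimal resolution $F$ of length four such that, for every $A$-algebra $B$, the complex $F\ot_AB$ is a Differential Graded Algebra if and only if $Z$ has a $B$-point. It follows that a resolution of length four can be a Differential Graded Algebra with Divided Powers at every prime without being a Differential Graded Algebra. We prove that the same failure occurs for self-dual resolutions of length five. These results answer a question of Kustin, and both lengths are the least possible. We also find that the existence of a multiplication on a minimal resolution descends neither along field extensions nor from the completion.
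\end{abstract}

\maketitle

\section{Introduction.}

Let $P$ be a commutative Noetherian ring and $F$ be a finite free resolution with $F_0=P$. Two theorems make $F$ a Differential Graded Algebra with Divided Powers (a $\DGG$-algebra) with no hypothesis on $P$. Buchsbaum and Eisenbud \cite{BE77} treat resolutions of length at most three, and Kustin \cite{Ku19} treats self-dual resolutions of length four. The second theorem extends the local results of \cite{KM80,K87}, and the passage from local to global takes most of the effort. Kustin therefore asks \cite[Sect.~4]{Ku19} in what generality one has the implication
\begin{equation}\tag{$*$}
\text{$F_{\mathfrak p}$ is a $\DGG$-algebra for every prime $\mathfrak p$}\implies\text{$F$ is a $\DGG$-algebra}.
\end{equation}
We prove that $(*)$ fails as soon as one leaves the range of these two theorems. It fails in length four (Corollary~\ref{cor}), and it fails for self-dual resolutions in length five (Theorem~\ref{five}). In both cases $P$ may be a polynomial ring over $\mathbb C$.

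The failure in length four is one consequence of our main result, Theorem~\ref{main}. Take any finite system of polynomial equations over a ring $A$. We write down a homogeneous ideal $I$ of $P=A[X_1,\dots,X_4]$, with $P/I$ finite and free over $A$, whose minimal resolution $F$ satisfies
$$\text{$F\ot_AB$ is a $\DG$-algebra}\iff\text{the system has a solution in $B$}$$
for all $A$-algebras $B$. Thus, at the first length where associativity is not automatic, the problem of finding an associative multiplication already contains every Diophantine problem. In particular, the answer can change under a field extension or under completion, and over $\mathbb Z$ it is undecidable. The statement is in the spirit of Vakil's ``Murphy's law'' \cite{V06}.

Buchsbaum and Eisenbud \cite{BE77} conjectured that every minimal resolution of a cyclic module is a $\DG$-algebra. Such a structure gives lower bounds for Betti numbers \cite{BE77}, and it is the starting point for the calculation of Poincar\'e series in small codepth \cite{AKM}. Counterexamples were given by Khinich \cite[Appendix]{Av74} and by Avramov \cite{Av81}, who found homological obstructions. Srinivasan \cite{Sr92,Sr96} showed that these obstructions can vanish when no multiplication exists, and she gave a Gorenstein counterexample of grade five. Katth\"an \cite{Ka19} found a generic monomial ideal with no homogeneous multiplication on its minimal resolution; Nelson \cite{Ne26} has recently removed the homogeneity hypothesis from this example.

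These papers prove that particular resolutions have no multiplication. The present paper concerns the shape that a general criterion must have. Avramov's obstructions are modules which commute with flat base change. Corollary~\ref{cor} shows that no collection of such modules, or of classes in them, can vanish precisely when a multiplication exists.

An outline of the proof is as follows. As in \cite{Av81}, we use the fact that an element $f$ of $I$ has a homotopy $\sigma$ with $\sigma^2=0$ whenever $F$ is a $\DG$-algebra. In general $\sigma^2$ is only the boundary of a higher homotopy $\tau$, in the sense of Shamash \cite{Sh69} and Eisenbud \cite{Ei80}. A change of $\sigma$ alters $\tau$ by linear terms and by a quadratic term; see Lemma~\ref{vary}. (Nelson \cite{Ne26} uses the parallel formula for associators.) We build a resolution $G_L$ of a non-cyclic module in which these terms add up to a prescribed bilinear form $L$. The form is computed in Lemma~\ref{L1}, and Lemma~\ref{L2} converts a zero of the form into a square-zero homotopy. Then we graft $G_L$ onto a resolution of a cyclic module. Lemma~\ref{cover} shows that the graft retains the obstruction, and Lemma~\ref{L3} shows that it creates no other. In Section~\ref{selfdual} we graft $G_L$ and its dual into a self-dual resolution.

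\tableofcontents

\section{Notation, conventions, and preliminary results.}

\begin{conventions}\label{conv} Let $P$ be a commutative ring.
\begin{enumerate}[\rm(a)]
\item A {\it resolution} is a bounded complex $G$ of finitely generated free $P$-modules, with $G_i=0$ for $i<0$ and $\HH_i(G)=0$ for $i>0$. A complex is {\it trivial} if it consists of two free modules joined by an isomorphism.

\item\label{cyc} We write $[u,v]=uv-(-1)^{|u||v|}vu$. A map of graded modules between two complexes is a {\it cycle} if its bracket with $d$ is zero, and a {\it boundary} if it has the form $[d,h]$. Every cycle of positive degree between resolutions is a boundary.

\item\label{twist} Let $\theta:H\to G$ be a cycle of degree $-1$ between resolutions. The {\it twisted sum} $H\oplus_\theta G$ is $H\oplus G$ with differential $d+\theta$. It is a resolution, and
$$0\to\HH_0(G)\to\HH_0(H\oplus_\theta G)\to\HH_0(H)\to0$$
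is exact. If two such cycles agree on $H_1$, then they differ by a boundary $[d,h]$ with $h(H_0)=0$. In this case $1+h$ is an isomorphism between the two twisted sums which fixes $H_0$.

\item The Koszul complex on $f_1,\dots,f_r$ is $K(f_1,\dots,f_r)$, and $e_{f_i}$ is the generator with boundary $f_i$.

\item\label{base} A bounded graded complex of finitely generated free $\mathbb Z[X_1,\dots,X_g]$-modules which is acyclic modulo every prime number is split over $\mathbb Z$. Hence its zeroth homology is free over $\mathbb Z$, and it stays acyclic when $\mathbb Z$ is replaced by any ring. Every resolution that we construct is a summand of an iterated twisted sum of complexes which arise in this way. Consequently, each one stays acyclic under every change of the coefficient ring.
\end{enumerate}
\end{conventions}

\begin{definition}\label{dga}
A {\it $\DG$-algebra} is a complex $D$ with a unitary, associative, graded-commutative multiplication which satisfies the Leibniz rule, and in which elements of odd degree have square zero. It is a {\it $\DGG$-algebra} if the elements of positive even degree have divided powers \cite[Def.~1.7.1]{GL} with $d(u^{(k)})=(du)u^{(k-1)}$. In auxiliary constructions $D_0$ may be larger than $P$. We say that a complex ``is a $\DG$-algebra'' if it admits such a structure. No compatibility with an internal grading is required.

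If $U$ is a $\DGG$-algebra and $G$ is a $\DG$ $U$-module, then the trivial extension $U\ltimes G$ is a $\DGG$-algebra, with $G^2=0$ and $(u+\gamma)^{(k)}=u^{(k)}+u^{(k-1)}\gamma$.
\end{definition}

\begin{observation}\label{trim}
Let $D$ be a $\DGG$-algebra which is the direct sum of a complex $F$ and a trivial complex $T$. Assume that $F_0=P\cdot1$. Then $F$ is a $\DGG$-algebra in each of the following cases:
\begin{enumerate}[\rm(a)]
\item $T$ lies in degrees $0$ and $1$;
\item $D$ has length five and $T$ lies in degrees $4$ and $5$.
\end{enumerate}
\end{observation}

\begin{proof}
In case (a), $F_i=D_i$ for $i\ge2$; so $F$ is a subalgebra which is closed under divided powers. In case (b), $D_0=P$, and $u\,dt=(du)t$ for $u\in D_1$ and $t\in T_5$; so $T$ is an ideal. Its higher divided powers vanish for degree reasons, and $F\cong D/T$.
\end{proof}

\section{Homotopies with square zero.}

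In this section $\dd$ is an ideal of $P$ and $f$ is an element of $\dd$. The symbol $\equiv$ denotes congruence modulo $\dd$.

\begin{definition}\label{omega}
Let $G$ be a resolution with $f\HH_0(G)=0$. A {\it homotopy pair} on $G$ consists of endomorphisms $\sigma$ and $\tau$, of degrees $1$ and $3$, with
$$[d,\sigma]=f\quad\text{and}\quad[d,\tau]=\sigma^2.$$
A {\it test} on $G$ consists of homomorphisms $\xi:P^m\to G_1$ and $\lambda:G_4\to P^m$ with $d\xi\equiv0$ and $\lambda d\equiv0$. Once a test is given, let $\Omega(G)$ be the set of all matrices $\lambda\tau\xi$ over $P/\dd$, as $(\sigma,\tau)$ varies over the homotopy pairs.
\end{definition}

If $f$ has a homotopy with square zero, then $0\in\Omega(G)$.

We will need to extend homotopies. Suppose that $G$ is a subcomplex and a graded summand of a resolution $G'$ with $f\HH_0(G')=0$. Then $\sigma$ extends to a homotopy on $G'$; and, for any such extension, $\tau$ extends to give a homotopy pair. Indeed, an arbitrary choice on $G'$ differs on $G$ from the given map by a cycle of positive degree. This cycle is $[d,h]$ for some $h:G\to G'$, and one extends $h$ to $G'$ and corrects the choice.

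\begin{lemma}\label{vary}
Fix a homotopy pair $(\sigma,\tau)$ on $G$. The homotopy pairs on $G$ are exactly the pairs
\begin{equation}\label{tau'}
\sigma'=\sigma+[d,h],\qquad\tau'=\tau+h\sigma-\sigma h+hdh-hhd+dh'-h'd,
\end{equation}
where $h$ and $h'$ are endomorphisms of degrees $2$ and $4$. In particular, $\Omega(G)$ consists of the classes of the matrices $\lambda(\tau+h\sigma-\sigma h+hdh)\xi$.
\end{lemma}

\begin{proof}
By \ref{conv}.(\ref{cyc}), the homotopies for $f$ are the maps $\sigma+[d,h]$. One has
$$[d,h\sigma]=[d,h]\sigma+fh,\qquad[d,\sigma h]=fh-\sigma[d,h],\qquad[d,h[d,h]]=[d,h]^2.$$
Thus $[d,\tau+h\sigma-\sigma h+h[d,h]]=(\sigma')^2$. Apply \ref{conv}.(\ref{cyc}) again.
\end{proof}

\begin{data}\label{graft}
Let $G$ be a resolution with a homotopy pair $(\sigma,\tau)$. Let $H$ be a resolution such that $K(f)\ot H$ is a resolution, and let $\theta:H\to G$ be a cycle of degree $-1$. Assume that
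$$d_H\equiv0\qquad\text{and}\qquad\theta|_{H_i}\equiv0\ \text{ for }i\ge2.$$
Extend $\theta$ to $K(f)\ot H$ by $\theta(e_fu)=-\sigma\theta(u)$. The extension is a cycle because $[d,\sigma]=f$. Define
$$G[\theta]=(K(f)\ot H)\oplus_\theta G.$$
\end{data}

\begin{lemma}\label{cover}
Adopt Data~{\rm\ref{graft}}. Then $f\HH_0(G[\theta])=0$. Each test on $G$ is a test on $G[\theta]$, with $\lambda$ extended by zero; and $\Omega(G[\theta])\subseteq\Omega(G)$.
\end{lemma}

\begin{proof}
Extend $\sigma$ by $\sigma(u)=e_fu$ and $\sigma(e_fu)=\tau\theta u$, for $u\in H$. In $G[\theta]$ one has $du=d_Hu+\theta u$ and $d(e_fu)=fu-e_fd_Hu-\sigma\theta u$. Therefore $[d,\sigma]u=fu$, and
$$[d,\sigma](e_fu)=d\tau\theta u+fe_fu-\tau\theta d_Hu-\sigma^2\theta u=fe_fu.$$
So $\sigma$ is a homotopy for $f$. Extend $\tau$ to obtain a homotopy pair.

On the part of $K(f)\ot H$ of degree at least three, the differential of $G[\theta]$ and the $G$-component of $\sigma$ both vanish modulo $\dd$. In particular $\lambda d\equiv0$. Let $h$ be an endomorphism of $G[\theta]$ of degree two, and let $h_G$ be its component from $G$ to $G$. The map $h\xi$ takes values in degree three; hence
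$$\lambda(\tau+h\sigma-\sigma h+hdh)\xi\equiv\lambda(\tau+h_G\sigma-\sigma h_G+h_Gdh_G)\xi.$$
Apply Lemma~\ref{vary}.
\end{proof}

\section{The main result.}

Theorem~\ref{main} rests on three lemmas. Lemmas~\ref{L1} and \ref{L2} are proved in Section~\ref{pf12}, and Lemma~\ref{L3} is proved in Section~\ref{pf3}. The construction works in every length $g\ge4$.

\begin{data}\label{gadget}
Let $g\ge4$ and $N\ge1$ be integers, and let $P$ be a polynomial ring in $X_1,\dots,X_g$ over a commutative ring. Put $\dd=(X_1^N,\dots,X_g^N)$ and
\begin{gather*}
x=X_1^N,\qquad a=X_2^N,\qquad c=X_3^N,\qquad w=X_4^N,\\
f=x^3,\qquad p=x^2-a^2,\qquad q=x^2-c^2.
\end{gather*}
Let $\mathbf p$ be the sequence $p,X_5^N,\dots,X_g^N$, and let $\mathbf p^k$ be the sequence of its $k$-th powers. (If $g=4$, then $\mathbf p$ is the single element $p$.)

Let $L=(L_{ij})_{0\le i,j\le n}$ be a matrix over $P$, and write $\Delta_t=\diag(t,1,\dots,1)$. Let $V^\pm$ and $W^\pm$ be free modules with bases $y_0^\pm,\dots,y_n^\pm$ and $z_0^\pm,\dots,z_n^\pm$. Put $V=V^+\oplus V^-$ and $W=W^+\oplus W^-$. Let $C$ be the complex $W\xrightarrow{\Phi}V$, with $V$ in degree zero, where
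$$\Phi=\Phi_L=\begin{bmatrix}x\Delta_c&0\\ \Delta_aL\Delta_c&x\Delta_a\end{bmatrix}.$$
Write $C^\pm=W^\pm\oplus V^\pm$. Regard $K^+=K(\mathbf p^2,q,w)$ as a subalgebra of $K^-=K(\mathbf p,q,w)$ by way of $e_{t^2}=te_t$, for $t$ in $\mathbf p$. Define $G_L$ to be the subcomplex
$$G_L=(K^+\ot C^+)\oplus(K^-\ot C^-)$$
of $K^-\ot C$. We give $G_L$ the basis which comes from the monomial bases of $K^+$ and $K^-$.
\end{data}

The complex $G_L$ is a $\DG$ $K^+$-module of length $g$. It is a twisted sum of direct sums of Koszul complexes on sequences $\phi,\mathbf p^k,q,w$, with $\phi\in\{x,xa,xc\}$ and $k\in\{1,2\}$. These sequences are systems of parameters over every field. Thus $G_L$ is a resolution by \ref{conv}.(\ref{base}).

\begin{lemma}\label{L1}
Adopt Data~{\rm\ref{gadget}}. Let $\xi=e_wy_0^+$ and $\eta_i=e_qe_wy_i^-$. Let $\lambda$ and $\zeta_j$ be the coordinate functions on $G_L$ which belong to the basis elements $e_pe_qe_wz_0^-$ and $e_qe_wz_j^+$, respectively. Then $(\xi,\lambda)$ is a test, and $G_L$ has a homotopy pair $(\sigma,\tau)$ with
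\begin{align*}
\lambda\tau\xi&\equiv-L_{00},&\lambda\sigma&\equiv\textstyle\sum_{j\ge1}L_{0j}\zeta_j,\\
\sigma\xi&\equiv\textstyle\sum_{i\ge1}L_{i0}\eta_i,&d_3&\equiv\textstyle\sum_{i,j\ge1}L_{ij}\eta_i\zeta_j.
\end{align*}
The entries of $\sigma$ lie in the ideal generated by $\dd$ and the entries of $L$.
\end{lemma}

For a row $v$ and a column $u$ we write $vLu=\sum v_iL_{ij}u_j$. Lemma~\ref{L1} gives
\begin{equation}\label{form}
\lambda(\tau+h\sigma-\sigma h+hdh)\xi\equiv-vLu,
\end{equation}
where $u_0=v_0=1$, and $u_j=\zeta_jh\xi$ and $v_i=-\lambda h\eta_i$ for $i,j\ge1$.

\begin{lemma}\label{L2}
Adopt Data~{\rm\ref{gadget}}. Suppose that $vLu=0$ for some $u,v\in P^{n+1}$ with $u_0=v_0=1$. Then the action of $K^+$ on $G_L$ extends to a structure of $\DG$-module over $K(f)\ot K^+$.
\end{lemma}

\begin{data}\label{ideal}
Let $A$ be a commutative ring, $P=A[X_1,\dots,X_g]$, and $\m=(X_1,\dots,X_g)$. Adopt Data~\ref{gadget}. Assume that $N\ge2$ and that the entries of $L$ are forms of degree $N-1$. The assignments
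$$\deg y_j^+=0,\qquad\deg y_0^-=1-N,\qquad\deg y_i^-=1\quad(i\ge1)$$
make $G_L$ a graded complex. List the basis of $V$ as $y_0,\dots,y_r$, with $y_0=y_0^+$. Put
$$k_l=4Nl+\deg y_l\qquad\text{and}\qquad b_l=q^{2(r-l)}X_4^{k_l}.$$
Observe that $k_{l+1}-k_l\ge3N$ and $\deg b_l=4Nr+\deg y_l$.

Let $H^0$ be the Hilbert--Burch resolution of $P/(b_0,\dots,b_r)$. It has basis elements $t_0,\dots,t_r$ in degree one and $t_0',\dots,t_{r-1}'$ in degree two, with
$$dt_l=b_l\qquad\text{and}\qquad dt'_l=X_4^{k_{l+1}-k_l}t_l-q^2t_{l+1}.$$
Define a cycle $\theta_0:H^0\to K(q,w)\ot V\subseteq G_L$ of degree $-1$ by
$$\theta_0(t_l)=-y_l\qquad\text{and}\qquad\theta_0(t_l')=X_4^{k_{l+1}-k_l-N}e_wy_l-qe_qy_{l+1}.$$
Let $K(\mathbf p^3)$ act on $G_L$ through the map $e_{t^3}\mapsto te_{t^2}$ into $K^+$. Put $H=K(\mathbf p^3)\ot H^0$ and $\theta(\mu\ot u)=(-1)^{|\mu|}\mu\theta_0(u)$. These objects, together with the pair of Lemma~\ref{L1}, satisfy Data~\ref{graft}.

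Let $D=G_L[\theta]$. Then $D_0=P\oplus V$, and $dt_l=b_l-y_l$ in $D$. Consequently $D=F\oplus T$, where $T$ is the trivial complex spanned by the elements $t_l$ and $dt_l$, and
$$F_0=P,\qquad F_1=d^{-1}(P)\cong D_1/T_1,\qquad F_i=D_i\quad(i\ge2).$$
\end{data}

The complex $F$ has length $g$ and the entries of its differential lie in $\m$. It resolves $P/I$, where $I$ is the homogeneous ideal generated by $f$, $\mathbf p^3$, the entries of the row $[b_0,\dots,b_r]\Phi$, and the ideals
$$b_l\cdot(\mathbf p^2,q,w)\ \text{ for }y_l\in V^+,\qquad b_l\cdot(\mathbf p,q,w)\ \text{ for }y_l\in V^-.$$
The homotopy $\sigma$ of Section~\ref{pf12} is homogeneous; so $F$ is the minimal graded resolution of $P/I$. By \ref{conv}.(\ref{twist}) and \ref{conv}.(\ref{base}), $P/I$ is a free $A$-module of finite rank. The entire construction commutes with base change in $A$.

\begin{lemma}\label{L3}
Adopt Data~{\rm\ref{ideal}}. If the action of $K^+$ on $G_L$ extends to a structure of $\DG$-module over $K(f)\ot K^+$, then $F$ is a $\DGG$-algebra.
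\end{lemma}

\begin{theorem}\label{main}
Let $A$ be a commutative Noetherian ring, $Z$ be an affine scheme of finite type over $A$, and $g\ge4$ be an integer. Then there is a homogeneous ideal $I$ of $P=A[X_1,\dots,X_g]$ such that $P/I$ is a free $A$-module of finite rank and has a minimal resolution $F$ of length $g$ with the following property. For every $A$-algebra $B$, the following statements are equivalent:
\begin{enumerate}[\rm(a)]
\item $Z(B)$ is not empty;
\item $F\ot_AB$ is a $\DGG$-algebra;
\item $F\ot_AB$ is a $\DG$-algebra;
\item the localization of $F\ot_AB$ at the multiplicative set $1+(X_1,\dots,X_g)$ of $B[X_1,\dots,X_g]$ is a $\DG$-algebra.
\end{enumerate}
\end{theorem}

\begin{proof}
Introduce new unknowns for products in order to define $Z$ by equations of degree at most two in unknowns $T_1,\dots,T_n$. Write each equation as $\sum c_{ij}T_iT_j=0$, with $T_0=1$. Consider the corresponding bilinear forms $\sum c_{ij}v_iu_j$, together with the forms $v_0u_i-v_iu_0$. Let $L^{(1)},\dots,L^{(s)}$ be the matrices of all of these forms. Then $Z(B)$ is in bijection with the set of pairs $u,v\in B^{n+1}$ which satisfy
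\begin{equation}\label{system}
u_0=v_0=1\qquad\text{and}\qquad vL^{(k)}u=0\ \text{ for }1\le k\le s.
\end{equation}
Choose $N\ge2$ so large that there are distinct monomials $\epsilon_1,\dots,\epsilon_s$ of degree $N-1$. Let $I$ and $F$ be given by Data~\ref{ideal} for the matrix $L=\sum\epsilon_kL^{(k)}$. We work over $B$.

If (a) holds, then $vLu=0$ for a solution of (\ref{system}); so (b) follows from Lemmas~\ref{L2} and \ref{L3}. It is clear that (b) implies (c) and that (c) implies (d).

Assume (d), and localize as indicated there. This does not change $P/\m^N$. Choose $e\in F_1$ with $de=f$. Multiplication by $e$ is a homotopy for $f$ with square zero. The trivial complex $T$ also has such a homotopy; hence so does $D=F\oplus T$. Lemma~\ref{cover} gives $0\in\Omega(D)\subseteq\Omega(G_L)$. By Lemma~\ref{vary} and (\ref{form}), there are vectors $u$ and $v$ with $u_0=v_0=1$ and $vLu\in\dd\subseteq\m^N$. Let $\bar u$ and $\bar v$ be their constant terms. Then $\sum\epsilon_k\,\bar vL^{(k)}\bar u=0$, and therefore $(\bar u,\bar v)$ is a solution of (\ref{system}) in $B$.
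\end{proof}

\begin{corollary}\label{cor}
Each of the following phenomena occurs among minimal resolutions of length four of cyclic modules.
\begin{enumerate}[\rm(a)]
\item Let $A$ be any Noetherian domain which is not local. There is a resolution over $A[X_1,\dots,X_4]$ which is a $\DGG$-algebra at every prime, but is not a $\DG$-algebra.
\item There is a graded Artinian quotient of $\mathbb R[X_1,\dots,X_4]$ whose resolution is not a $\DG$-algebra, but becomes one over $\mathbb C$.
\item There is a resolution over a regular local ring which is not a $\DG$-algebra, although its completion is one.
\item There is a resolution over $\mathbb Z[X_1,\dots,X_4]$ whose reduction modulo an odd prime $\ell$ is a $\DG$-algebra if and only if $\ell$ is congruent to $1$ modulo $4$.
\item No algorithm decides whether a given resolution over $\mathbb Z[X_1,\dots,X_4]$ is a $\DG$-algebra.
\end{enumerate}
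\end{corollary}

\begin{proof}
For (a), choose non-units $s,t\in A$ with $s+t=1$, and use the equation $(sT-1)(tT-1)=0$. It has solutions in $A[1/s]$ and in $A[1/t]$, and none in $A$. For (b) and (d), use $T^2+1=0$. For (c), use $T^2=1+t$ over $A=\mathbb Q[t]_{(t)}$. This equation has a solution in $\mathbb Q[[t]]$ and none in $A$, and the localization in \ref{main}.(d), with $B=A$, is a regular local ring. Assertion (e) follows from the undecidability of Hilbert's tenth problem \cite{Ma70}, since $F$ is computed from the equations of $Z$.
\end{proof}

\section{The proofs of Lemmas~\ref{L1} and \ref{L2}.}\label{pf12}

\begin{chunk}{\it Proof of Lemma~{\rm\ref{L1}}.}
Put $E=\diag(1,0,\dots,0)$ and $\Delta_t'=\diag(t,x^2,\dots,x^2)$. Then
$$\Delta_a\Delta_a'=x^2-pE,\qquad\Delta_c\Delta_c'=x^2-qE,\qquad\Delta_tE=\Delta'_tE=tE.$$
Define endomorphisms $\Psi$ and $\kappa$ of $C$ of degree one, and $\alpha$ and $\beta$ of degree zero, by
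\begin{align*}
\Psi&=\begin{bmatrix}\Delta_c'&0\\-xL&\Delta_a'\end{bmatrix},&
\alpha|_V&=\begin{bmatrix}0&0\\0&xE\end{bmatrix},&
\beta|_V&=\begin{bmatrix}xE&0\\ \Delta_aLE&0\end{bmatrix},\\
\kappa&=\begin{bmatrix}0&0\\ELE&0\end{bmatrix},&
\alpha|_W&=\begin{bmatrix}0&0\\EL\Delta_c&xE\end{bmatrix},&
\beta|_W&=\begin{bmatrix}xE&0\\0&0\end{bmatrix}.
\end{align*}
Multiply the matrices to obtain
$$\Phi\Psi=\begin{bmatrix}f-qxE&0\\-q\Delta_aLE&f-pxE\end{bmatrix}\quad\text{and}\quad
\Psi\Phi=\begin{bmatrix}f-qxE&0\\-pEL\Delta_c&f-pxE\end{bmatrix}.$$
This is the first of the following identities, and the others are checked in the same manner:
\begin{equation}\label{ids}
\begin{gathered}
{}[\Phi,\Psi]=f-p\alpha-q\beta,\qquad[\Phi,\alpha]=[\Phi,\beta]=0,\\
[\alpha,\Psi]=-q\kappa,\qquad[\beta,\Psi]=p\kappa,\qquad[\alpha,\beta]=[\Phi,\kappa].
\end{gathered}
\end{equation}
In the last identity only the lower left block is non-zero. On both sides it is $xaELE$ on $V$ and $xcELE$ on $W$.

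Extend these maps to $K^-\ot C$ by the usual sign rule, and define
$$\sigma=\Psi+e_p\alpha+e_q\beta\qquad\text{and}\qquad\tau=e_pe_q\kappa.$$
The identities (\ref{ids}) give $[d,\sigma]=f$ and
$$\sigma^2=e_p[\alpha,\Psi]+e_q[\beta,\Psi]+e_pe_q[\alpha,\beta]=(pe_q-qe_p)\kappa+e_pe_q[\Phi,\kappa]=[d,\tau].$$
All of the matrices are lower triangular, and $\alpha$ and $\kappa$ take values in $C^-$. Hence $\sigma$ and $\tau$ preserve $G_L$, and they form a homotopy pair there.

Now reduce modulo $\dd$. The differentials of $K^\pm$, the map $\Psi$, and all diagonal blocks vanish. The matrices $\Delta_a$ and $\Delta_c$ become $1-E$. In particular $d\xi\equiv0$ and $\lambda d\equiv0$. The map $\kappa$ anticommutes with $e_w$; so $\tau\xi=-L_{00}e_pe_qe_wz_0^-$. The formula for $\sigma\xi$ is read from $\beta|_V$, and the formula for $\lambda\sigma$ is read from $\alpha|_W$.

Finally, $d_3$ vanishes on all basis elements except those of the form $\mu z_j^+$, where $j\ge1$ and $\mu$ is a monomial of degree two in $K^+$. Such an element is sent to $\sum_{i\ge1}L_{ij}\mu y_i^-$. If $\mu\ne e_qe_w$, then $\mu\in\dd K^-$ and this sum vanishes. The formula for $d_3$ follows. \hfill\qed
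\end{chunk}

\begin{chunk}{\it Proof of Lemma~{\rm\ref{L2}}.}
The homotopy $\sigma$ anticommutes with the generators of $K^+$. If $L_{00}=0$, then $\kappa=0$ and $\sigma^2=0$; so $e_f$ may act by $\sigma$. We reduce to this case.

Let $U$ be the identity matrix with its zeroth column replaced by $u$, and let $U'$ be the identity matrix with its zeroth row replaced by $v$. Put $L'=U'LU$. Then $L'_{00}=vLu=0$, and
$$\Phi_{L'}=\begin{bmatrix}U^{-1}&0\\0&\Delta_aU'\Delta_a^{-1}\end{bmatrix}\Phi_L
\begin{bmatrix}\Delta_c^{-1}U\Delta_c&0\\0&(U')^{-1}\end{bmatrix}.$$
The matrices $\Delta_aU'\Delta_a^{-1}$ and $\Delta_c^{-1}U\Delta_c$ are unipotent matrices over $P$; their off-diagonal entries are $av_i$ and $cu_j$. Thus the two complexes $C$ are isomorphic by a map which preserves $C^+$ and $C^-$. It induces a $K^+$-linear isomorphism $G_L\cong G_{L'}$. \hfill\qed
\end{chunk}

\section{The proof of Lemma~\ref{L3}.}\label{pf3}

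We first put a multiplication on a resolution of length two, where there is no choice to make. The multiplication on $D$ is then obtained by a pushout.

\begin{observation}\label{two}
Adopt Data~{\rm\ref{ideal}}. Let $J=K(q,w)\ot V$ and $S=H^0\oplus_{\theta_0}J$. Then $S$ is a $\DGG$-algebra, and there is a map of $\DG$-algebras $\pi:S\to K(q,w)$ such that $\pi(J)=0$ and $u\gamma=\pi(u)\gamma$ for all $u\in S$ and $\gamma\in J$.
\end{observation}

\begin{proof}
Each $b_l$ lies in $(q,w)$; so there is a map of complexes $H^0\to K(q,w)$ which sends $1$ to $1$. Let $\pi$ be its composition with $S\to H^0$. Give $S_0=P\oplus V$ the ring structure with $V^2=0$, and let $y\in V$ act on $S$ by $yu=\pi(u)\ot y$. This makes $S$ a complex of $S_0$-modules.

If $u,u'\in S_1$, then $(du)u'-(du')u$ is a cycle. Define $uu'$ to be the unique element of $S_2$ with this boundary. The product is alternating and $S_0$-bilinear because $d_2$ is injective. Products and higher divided powers of degree greater than two are zero. The one remaining case of the Leibniz rule is $(du)t=u\,dt$, for $u\in S_1$ and $t\in S_2$; it holds because both sides have boundary $(du)(dt)$. A non-zero triple product has a factor of degree zero; so associativity follows from bilinearity.

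The formulas $\pi(uu')=\pi(u)\pi(u')$ and $u\gamma=\pi(u)\gamma$ are clear when one factor has degree zero. When both factors have degree one, the two sides of each formula have the same boundary, and therefore they are equal.
\end{proof}

\begin{chunk}{\it Proof of Lemma~{\rm\ref{L3}}.}
Consider the $\DGG$-algebra $U=K(f,\mathbf p^3)\ot S$ and the ideal
$$U'=K(f,\mathbf p^3)\ot J=K(f,\mathbf p^3,q,w)\ot V.$$
By hypothesis, $G_L$ is a $\DG$-module over $K(f,\mathbf p^3,q,w)$. Let $U$ act on $G_L$ by way of $1\ot\pi$. According to Observation~\ref{two}, $U$ acts on $U'$ by way of the same map. Hence the inclusion $V\subseteq G_L$ extends to a map $j:U'\to G_L$ of $\DG$ $U$-modules, and $U'U'=0$ and $U'G_L=0$. It follows that
$$\mathcal J=\{u-j(u)\mid u\in U'\}$$
is a $\DG$-ideal of $U\ltimes G_L$.

An element of $U'$ of positive even degree is a sum of elements of $U'$, each of which lies in $J_2$ or is a product of two odd elements. The higher divided powers of these summands vanish, and so do their products. Thus all higher divided powers vanish on $\mathcal J$, and $D'=(U\ltimes G_L)/\mathcal J$ is a $\DGG$-algebra.

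As a complex, $D'$ is a twisted sum of $K(f,\mathbf p^3)\ot H^0=K(f)\ot H$ and $G_L$. In degree one, the twisting map sends $t_l$ to $-y_l$ and sends the Koszul generators to zero; so it agrees there with $\theta$. By \ref{conv}.(\ref{twist}), there is an isomorphism $D'\cong D$ which fixes $1$. Apply Observation~\ref{trim}.(a). \hfill\qed
\end{chunk}

\section{Self-dual resolutions of length five.}\label{selfdual}

\begin{theorem}\label{five}
Let $A$ be a principal ideal domain with at least three maximal ideals, in which $2$ is a unit. Then there are a polynomial ring $P$ in finitely many variables over $A$, and a self-dual resolution $F$ of length five with $F_0=P$, such that $F_{\mathfrak p}$ is a $\DGG$-algebra for every prime $\mathfrak p$ of $P$, but $F$ is not a $\DG$-algebra.
\end{theorem}

For example, $A$ may be $\mathbb C[t]$ or $\mathbb Z[1/2]$. As in \cite{Ku19}, the resolution is not required to be minimal, and the one that we construct is not.

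Self-duality weakens the obstruction in two ways. The dual of $G_L$ contributes a second bilinear term to (\ref{form}), and the last step of the construction introduces an error of bounded rank. We use three primes to overcome the first difficulty and many copies of $G_L$ to overcome the second.

\begin{data}\label{data5}
Let $\varpi_1,\varpi_2,\varpi_3$ generate distinct maximal ideals of $A$, and put $s_i=\varpi_1\varpi_2\varpi_3/\varpi_i$. Let $L^{(1)},\dots,L^{(7)}$ be the coefficient matrices of the seven linear equations
\begin{equation}\label{seven}
Y_{00}=s_1Y_{11}+s_2Y_{22}+s_3Y_{33},\qquad Y_{ij}=0\quad(1\le i,j\le3,\ i\ne j)
\end{equation}
on a matrix $(Y_{ij})_{0\le i,j\le3}$. Put $\rho=512$ and $m=6\rho+1$. Let $P$ be the polynomial ring over $A$ in $X_1,\dots,X_5$ and further variables $\epsilon_{\nu k}$, where $1\le\nu\le m$ and $1\le k\le7$. Adopt Data~\ref{gadget} with $g=5$, $N=1$, and $n=3$. Define
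$$L_\nu=\sum_k\epsilon_{\nu k}L^{(k)}\qquad\text{and}\qquad G^0=\bigoplus_\nu G_{L_\nu}.$$
Let $\boldsymbol\ell=\ell_1,\dots,\ell_4$ be the sequence $\mathbf p,q,w$, and let $e_1,\dots,e_4$ be the generators of $K(\boldsymbol\ell^k)$. Write $G^\vee$ for $\Hom_P(G,P)$, shifted so that $G^\vee_i$ is dual to $G_{5-i}$.

The elements $s_i$ generate the unit ideal. A statement holds {\it locally} if it holds over each of the three rings $P[1/s_i]$. Call a complex $G$ {\it admissible} if
\begin{enumerate}[\rm(a)]
\item $G$ is an iterated twisted sum of Koszul complexes on sequences of five forms in $\mathbb Z[X_1,\dots,X_5]$ which are systems of parameters over every field, and
\item for some $k$, and hence for all large $k$, $G$ is locally a $\DG$-module over $K(f,\boldsymbol\ell^k)$.
\end{enumerate}
\end{data}

If $G$ is admissible, then $G$ is a resolution, $(f,\boldsymbol\ell^k)\HH_0(G)=0$ for large $k$, and $G^\vee$ is admissible. The complex $G^0$ is admissible by Lemma~\ref{L2}. Indeed, over $A[1/s_i]$ one takes $u_0=v_0=u_i=1$ and $v_i=1/s_i$, with all other coordinates zero.

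\begin{lemma}\label{few}
Adopt Data~{\rm\ref{data5}}. There are an admissible complex $G$ and a test on $M=G\oplus G^\vee$ such that
\begin{enumerate}[\rm(a)]
\item $\HH_0(M)$ is generated by three elements, and
\item no matrix in $\Omega(M)$ factors through a free $P/\dd$-module of rank $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first prove (b) for $G=G^0$, with the direct sum of the tests of Lemma~\ref{L1}. Let $\omega\in\Omega(M)$, and let $\chi$ be a row and $\psi$ be a column in $A^m$. Apply Lemma~\ref{vary}, starting from a homotopy pair which preserves the summands of $M$. The summand $G^\vee$ contributes only to the term $hdh$, and its differential in degree three is the transpose of $d_3$, up to sign. Just as in (\ref{form}), we obtain
\begin{equation}\label{rank2}
\chi\omega\psi=-\sum_\nu\sum_{i,j}(L_\nu)_{ij}Y^\nu_{ij},
\end{equation}
where each $Y^\nu$ is a sum of two matrices of rank at most one over $P/\dd=A[\epsilon]$, and $Y^\nu_{00}=\chi_\nu\psi_\nu$.

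Suppose that $\omega=\omega_1\omega_2$, where $\omega_2$ has $\rho$ rows. Let a bar denote the constant term. The solutions of $\chi\bar\omega_1=0$ form a summand of $A^m$ of rank at least $m-\rho$, and so do the solutions of $\bar\omega_2\psi=0$. On each summand, and for each $i$, at most $\rho$ coordinates vanish identically modulo $\varpi_i$. Since $m>6\rho$ and $A$ is a principal ideal domain, there are an index $\nu$ and solutions $\chi$ and $\psi$ such that no $\varpi_i$ divides $\chi_\nu\psi_\nu$.

For this choice, $\chi\omega\psi$ lies in $(\epsilon)^2$. It follows from (\ref{rank2}) that $Y=\bar Y^\nu$ satisfies (\ref{seven}). The matrix $Y$ has rank at most two, and its lower right $3\times3$ block is diagonal; hence $Y_{ii}=0$ for some $i\ge1$. But then $\varpi_i$ divides $Y_{00}=\chi_\nu\psi_\nu$. This contradiction proves (b) for $G^0$.

Now let $G$ be any admissible complex for which (b) holds. We modify $G$ in order to lower the number of generators. Choose $\gamma_1,\dots,\gamma_4\in G_0$ and a large integer $k$. Let $\phi_i:K(\boldsymbol\ell^k)\to G$ be a map of complexes with $\phi_i(1)=\gamma_i$ which factors through the natural map to $K(\boldsymbol\ell^{k-1})$. Then $\phi_i\equiv0$ in positive degrees. Hence
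$$\theta=\sum_i\phi_i\circ\frac{\partial}{\partial e_i}$$
satisfies Data~\ref{graft}, with $H=K(\boldsymbol\ell^k)$.

We claim that $G[\theta]$ is admissible. Work locally, and put $K=K(f,\boldsymbol\ell^k)$. Let $\delta:K\to G$ be the derivation of degree $-1$ with $\delta(e_f)=0$ and $\delta(e_i)=\gamma_i$. The derivation $[d,\delta]$ vanishes on $K_1$ for degree reasons; so $\delta$ is a cycle. By \ref{conv}.(\ref{twist}), $G[\theta]$ is isomorphic to the $\DG$-algebra $(K\ltimes G,\,d+\delta)$. In this algebra $f$ is the boundary of $e_f$, and $\ell_i^{2k}$ is the boundary of $(\ell_i^k-\gamma_i)e_i$. Therefore $K(f,\boldsymbol\ell^{2k})$ acts, and the claim is proved.

Property (b) persists. Indeed, transposition carries tests and homotopy pairs on an admissible complex to tests and homotopy pairs on its dual; so it replaces $\Omega$ by its transpose, up to sign. One passes from $G\oplus G^\vee$ to $G[\theta]\oplus G[\theta]^\vee$ by applying Lemma~\ref{cover}, dualizing, applying Lemma~\ref{cover} again, and dualizing again.

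Suppose that $\HH_0(G)$ and $\HH_0(G^\vee)$ are generated by $\mu$ and $\mu'$ elements. In $\HH_0(G[\theta])$ one has $\gamma_i=-\ell_i^k\cdot1$. Take the $\gamma_i$ to represent as many of the generators of $\HH_0(G)$ as possible. Then $(\mu,\mu')$ is replaced by
$$(\max\{\mu-3,1\},\ \mu'+1).$$
The roles of $G$ and $G^\vee$ may be exchanged. The sum $\mu+\mu'$ can therefore be lowered whenever one entry is at least three. The only other case with $\mu+\mu'>3$ is handled by $(2,2)\mapsto(1,3)\mapsto(2,1)$. After finitely many steps (a) holds.
\end{proof}

Fix $G$ and $M$ as in Lemma~\ref{few}, and let $\gamma_1,\gamma_2,\gamma_3\in M_0$ generate $\HH_0(M)$. Put $K=K(f,\boldsymbol\ell^k)$, with $k$ large, and
$$D=K\oplus M\oplus K^\vee=(K\oplus G)\oplus(K\oplus G)^\vee.$$
Evaluation gives $D$ a perfect symmetric pairing $\langle\ ,\ \rangle:D_i\ot D_{5-i}\to P$. For an endomorphism $\delta$ of $D$ of degree $-1$, define $\delta^*$ by
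$$\langle\delta^*u,u'\rangle=-(-1)^{|u|}\langle u,\delta u'\rangle.$$
Then $\delta^{**}=\delta$, and the direct sum differential $d$ satisfies $d^*=d$. Maps which are defined on one of the three summands of $D$ are extended by zero.

\begin{lemma}\label{double}
There is a differential $\partial$ on $D$ such that
\begin{enumerate}[\rm(a)]
\item $\partial$ preserves the filtration $K^\vee\subseteq M\oplus K^\vee\subseteq D$, and induces $d$ on the three factors;
\item $\partial^*=\partial$;
\item $\partial e_f=f$, and $1\in K_0$ generates $\HH_0(D,\partial)$; and
\item $(D,\partial)$ is locally a $\DGG$-algebra with unit $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a cycle $\theta:K\to M$ of degree $-1$ with $\theta(e_f)=\theta(e_4)=0$ and $\theta(e_i)=\gamma_i$ for $i\le3$. (Such a cycle is constructed as in the previous proof.) Its adjoint is a cycle $\theta^*:M\to K^\vee$.

We begin with a local calculation. Locally $(D,d)$ is the $\DGG$-algebra $U\ltimes U^\vee$, where $U=K\ltimes G$. In this algebra
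$$MM\subseteq K^\vee,\qquad(M\oplus K^\vee)K^\vee=0,\qquad\text{and}\qquad\langle u,u'\rangle=\textstyle\int uu',$$
where $\int=\langle-,1\rangle$. Let $\delta:K\to M$ be the derivation which agrees with $\theta$ on $K_1$. As before, $\delta$ is a cycle; hence so is $\delta^*$. If $\gamma\in M$ and $u,u'\in K$, then
\begin{align*}
\langle\delta^*(\gamma)u+(-1)^{|\gamma|}\gamma\,\delta u,\ u'\rangle
&=-(-1)^{|\gamma|}\textstyle\int\gamma\big(\delta(uu')-(\delta u)u'\big)\\
&=-(-1)^{|\gamma|+|u|}\textstyle\int\gamma u\,\delta u'=\langle\delta^*(\gamma u),u'\rangle.
\end{align*}
Thus $\delta+\delta^*$ satisfies the Leibniz rule on $M\times K$. It satisfies the rule on $K\times K$ by definition, and in the other cases every term is zero. Its square $\delta^*\delta$ is therefore a derivation which vanishes on $K_1$, $M$, and $K^\vee$; so $\delta^*\delta=0$.

Let $\eta:K\to K^\vee$ be any derivation of degree $-1$. It is a cycle and a derivation of $D$. It satisfies $\eta^*=\eta$, because $\eta(uu')=0$ whenever $|u|+|u'|=6$. We conclude that
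\begin{equation}\label{strict}
\partial'=d+\delta+\delta^*+\eta
\end{equation}
makes $D$ a $\DG$-algebra. The rule $\partial'(u^{(j)})=(\partial'u)u^{(j-1)}$ is preserved under sums. So it suffices to check it when $u$ is a product of two odd elements, or lies in $G$, $G^\vee$, or $K^\vee$. In each case the higher divided powers of $u$ vanish and $(\partial'u)u=0$. Hence $(D,\partial')$ is a $\DGG$-algebra.

Now return to $P$. The cycle $\theta^*\theta:K\to K^\vee$ is locally homotopic to $\delta^*\delta=0$. It is locally a boundary, and therefore it is a boundary. Choose $\phi:K\to K^\vee$ of degree $-1$ with $[d,\phi]=-\theta^*\theta$. This equation says exactly that
$$\partial=d+\theta+\theta^*+\phi$$
has square zero. Then $\partial^*$ also has square zero; so $\phi^*$ satisfies the same equation. Replace $\phi$ by $(\phi+\phi^*)/2$. Next add a derivation $K\to K^\vee$ to arrange that $\phi(e_4)$ is a basis of $K^\vee_0$ and that $\phi$ vanishes on $e_f,e_1,e_2,e_3$. Assertions (a), (b), and (c) now hold.

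Locally, $\theta-\delta$ and $\theta^*-\delta^*$ are boundaries. Conjugate $\partial$ by the corresponding unipotent automorphisms of $D$, as in \ref{conv}.(\ref{twist}), to obtain $d+\delta+\delta^*+\phi'$ for some $\phi':K\to K^\vee$. The map $\phi'$ is a cycle because $\delta^*\delta=0$. One more conjugation replaces $\phi'$ by the derivation which agrees with it on $K_1$. The result has the form (\ref{strict}), and all of the automorphisms fix $1$. This proves (d).
\end{proof}

\begin{chunk}{\it Proof of Theorem~{\rm\ref{five}}.}
Give $D$ the differential $\partial$ of Lemma~\ref{double}. It is a resolution by \ref{double}.(a). The map $D_1\to D_0/P\cdot1$ is onto by \ref{double}.(c). Hence $D=D'\oplus T$, where $T$ is a trivial complex in degrees $0$ and $1$, and
$$D'_0=P\cdot1,\qquad D'_1=\partial^{-1}(P\cdot1),\qquad D_i'=D_i\quad(i\ge2).$$
The orthogonal complement $T'$ of $D'$ is dual to $T$. So $T'$ is a trivial complex in degrees $4$ and $5$, it lies in $D'$, and $D=T^\perp\oplus T'$. Define $F=D'\cap T^\perp$. Then
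$$D'=F\oplus T',\qquad D=F\oplus T'\oplus T,\qquad F_0=P,$$
and the pairing is perfect on $F\cong D'/T'$. The modules $F_i$ are projective, hence free by the theorem of Quillen and Suslin \cite{Q76,Su76}. Thus $F$ is a self-dual resolution of length five. By Lemma~\ref{double}.(d) and the two parts of Observation~\ref{trim}, first $D'$ and then $F$ is locally a $\DGG$-algebra.

Suppose that $F$ is a $\DG$-algebra. Then $f$ has a homotopy with square zero on $F$, and hence on $D$. The three terms of the filtration in \ref{double}.(a) are resolutions of submodules of $\HH_0(D)$, and $f$ annihilates these modules. By the discussion after Definition~\ref{omega}, $D$ has a homotopy pair $(\sigma,\tau)$ which preserves the filtration. Lemma~\ref{vary} provides $h$ and $h'$ with
\begin{equation}\label{last}
\tau+h\sigma-\sigma h+h\partial h-hh\partial+\partial h'-h'\partial=0.
\end{equation}

For an endomorphism $u$ of $D$, let $u_M$ be its component from $M$ to $M$. Then $\partial_M=d$, and $(\sigma_M,\tau_M)$ is a homotopy pair on $M$. For any $u$ and $v$, the difference $(uv)_M-u_Mv_M$ factors through $K\oplus K^\vee$, which has rank $64$. There are eight compositions in (\ref{last}). It follows that
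$$\tau'=\tau_M+h_M\sigma_M-\sigma_Mh_M+h_Mdh_M-h_Mh_Md+dh'_M-h'_Md$$
factors through a free module of rank $8\cdot64=\rho$. By Lemma~\ref{vary}, the class of $\lambda\tau'\xi$ belongs to $\Omega(M)$. This contradicts Lemma~\ref{few}.(b). \hfill\qed
\end{chunk}

\end{document}
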